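\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OL}{\mathcal{O}_L}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}


\begin{document}

\title[The minimal index in degree $p$]{A short proof of the minimal index formula for cyclic extensions of degree $p$ of $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a ramified cyclic extension of $p$-adic fields, with group $G$ of order $p$. Del Corso, Ferri and Lombardo determined the smallest index of a free $\OK[G]$-submodule of $\OL$. We give a short, self-contained proof of their formula, and describe all the elements that generate a submodule of smallest index.
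\end{abstract}

\maketitle

\section{Introduction}
Given a $p$-adic field $F$, we write $\mathcal{O}_F$ for its ring of integers, $\pi_F$ for a fixed uniformiser and $v_F$ for the valuation with $v_F(\pi_F)=1$. We put $e_F=v_F(p)$ and denote by $p^{f_F}$ the order of the residue field. If $L/K$ is a Galois extension of such fields with group $G$, then $L\cong K[G]$ by the normal basis theorem. By Noether's criterion (see \cite{Noether, Frohlich}), the integral analogue $\OL\cong\OK[G]$ holds exactly when the ramification is tame. For a wild extension, the distance from having a normal integral basis is recorded by the \textbf{minimal index}
\[
m(L/K):=\min_{\alpha\in\OL}\,[\OL:\OK[G]\alpha].
\]

This number plays a role in Johnston's work \cite{Johnston} on wildly and weakly ramified extensions, for which it equals $p^{f_L}$. Its systematic study was undertaken by Del Corso, Ferri and Lombardo \cite{DFL}. Besides a general upper bound and a formula for absolutely abelian extensions, they obtained the following complete answer in degree $p$, which is the subject of this note.

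\begin{theorem}[{\cite[Theorem 1.6]{DFL}}]\label{thm:Main}
Suppose that the extension of $p$-adic fields $L/K$ is ramified and cyclic of degree $p$. Denote by $t$ its ramification jump and by $a$ the least non-negative residue of $t$ modulo $p$, and put
\[
\nu_i=\left\lfloor\frac{a+it}{p}\right\rfloor,\qquad
\mu=\min_{0\leq i\leq p-1}\bigl(ie_K-(p-1)\nu_i\bigr).
\]
Then
\begin{equation}\label{eq:Main}
v_p(m(L/K))=f_K\left(\sum_{i=0}^{p-1}\nu_i+\mu\right).
\end{equation}
When $a=0$, this number is $\frac12[L:\Q_p]$.
\end{theorem}

The only earlier proof that we know of is the original one \cite[Section 6]{DFL}. For $a\neq0$ it writes down the matrix of the lattice $\OK[G]\alpha$, estimates the entries, and bounds each term in the Leibniz expansion of the determinant. A combinatorial analysis then shows that, for a well-chosen $\alpha$, a single permutation attains the bound. The case $a=0$ is a separate computation, which relies on the description of $L$ as a Kummer extension.

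Our proof, given in Section~\ref{sec:degp}, rests on the observation that this determinant factors. Up to a constant it is $\prod_{\zeta^p=1}P(\zeta-1)$, where the polynomial $P$ lists the coordinates of $\alpha$. The lower bound for $m(L/K)$ is then the ultrametric inequality applied to each factor, and the upper bound is the case of equality for a sum of two terms. No estimates on matrix entries or permutations are required, and one computation serves for all $a$. We also use neither the inequality $t\leq pe_K/(p-1)$ nor Kummer theory.

The ingredients are classical. The factorisation is that of Dedekind's group determinant \cite[Lemma 5.26]{Washington}, familiar in Galois module theory through resolvents \cite{Frohlich}. For $a\neq 0$, the integral basis we use goes back to Bertrandias and Ferton \cite{BF} and is also the starting point of \cite{DFL}. Bases of the same kind are used to study associated orders in \cite{dST, BCE, GM}. For $a\neq0$ our minimising element is the one found in \cite[Remark 6.21]{DFL}.

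Finally, the authors of \cite{DFL} ask which elements attain the minimal index. In degree $p$ they find all of them when $a=0$, and one of them when $a\neq0$. The factorisation yields the full list for every $a$. This is Theorem~\ref{thm:MinimalElements}, proved in Section~\ref{sec:elements}.

\section{Preliminaries}
From now on $L/K$ is as in Theorem~\ref{thm:Main}. It is totally ramified, so $K$ and $L$ have the same residue field $k$. We fix a generator $\sigma$ of $G$ and set $\Delta=\sigma-1$, so that $1,\Delta,\ldots,\Delta^{p-1}$ is an $\OK$-basis of $\OK[G]$. We extend $v_K$ to an algebraic closure $\overline K$, and recall that every $p$-th root of unity $\zeta\neq1$ in $\overline K$ satisfies
\begin{equation}\label{eq:zeta}
v_K(\zeta-1)=\frac{e_K}{p-1}.
\end{equation}

\subsection{Preliminaries on indices}
\begin{definition}
For $\alpha\in\OL$ we let $\ell(\alpha)\in\mathbb{Z}_{\geq0}\cup\{\infty\}$ be the $K$-valuation of the determinant of $\alpha,\Delta\alpha,\ldots,\Delta^{p-1}\alpha$ with respect to any $\OK$-basis of $\OL$.
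\end{definition}
The theory of elementary divisors gives $[\OL:\OK[G]\alpha]=p^{f_K\ell(\alpha)}$, so our task is to minimise $\ell$.

\begin{lemma}\label{lemma:Product}
Let $P\in K[X]$. The eigenvalues of the $K$-linear map $P(\Delta)\colon L\to L$, counted with multiplicity, are the numbers $P(\zeta-1)$ with $\zeta^p=1$. If $\theta$ and $\alpha=P(\Delta)\theta$ both lie in $\OL$, then
\[
\ell(\alpha)=\ell(\theta)+\sum_{\zeta^p=1}v_K\bigl(P(\zeta-1)\bigr).
\]
\end{lemma}
\begin{proof}
As $\sigma$ permutes a normal basis cyclically, its characteristic polynomial is $X^p-1$, and the first claim follows. Since $\Delta^i\alpha=P(\Delta)\Delta^i\theta$ for all $i$, we have $\ell(\alpha)=\ell(\theta)+v_K(\det P(\Delta))$, which gives the second.
\end{proof}

\subsection{Preliminaries on the ramification jump}
The jump $t$ is the largest integer such that $\Delta\OL\subseteq\pi_L^{t+1}\OL$. Since $\OL=\OK[\pi_L]$, the element $\eta:=\Delta\pi_L/\pi_L$ has $v_L(\eta)=t$, and $t\geq1$ because the ramification is wild (see \cite[Chapter IV, \S\S1--2]{Serre}). We need the following standard congruence.

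\begin{lemma}\label{lemma:Delta}
Every $x\in L^\times$ satisfies $\Delta x/x\equiv v_L(x)\,\eta\pmod{\pi_L^{t+1}}$. In particular, if $p\nmid v_L(x)$ then $v_L(\Delta x)=v_L(x)+t$.
\end{lemma}
\begin{proof}
Write $x=u\pi_L^n$ with $u\in\OL^\times$. Modulo $\pi_L^{t+1}$ we have $\sigma(u)/u\equiv1$ and $\eta^2\equiv0$, hence $\sigma(x)/x\equiv(1+\eta)^n\equiv1+n\eta$.
\end{proof}

\section{Cyclic extensions of degree $p$}\label{sec:degp}

\subsection{An integral basis}
\begin{proposition}\label{prop:Basis}
There exists $\theta\in\OL$ such that the elements $\pi_K^{-\nu_i}\Delta^i\theta$, for $0\leq i\leq p-1$, form an $\OK$-basis of $\OL$. If $a\neq0$ one can take $\theta=\pi_L^a$. If $a=0$, then $\nu_i=ie_K/(p-1)$ for all $i$.
\end{proposition}
\begin{proof}
By Nakayama's lemma, it is enough that these elements be integral and reduce to a $k$-basis of $V:=\OL/\pi_K\OL=\OL/\pi_L^p\OL$.

Suppose first that $a\neq0$, and let $\theta=\pi_L^a$. The integer $a+it\equiv(i+1)a\pmod p$ is prime to $p$ for $0\leq i\leq p-2$, so Lemma~\ref{lemma:Delta} shows inductively that $v_L(\Delta^i\theta)=a+it$ for $0\leq i\leq p-1$. Hence $v_L(\pi_K^{-\nu_i}\Delta^i\theta)$ is the least non-negative residue of $(i+1)a$ modulo $p$. These valuations are a permutation of $0,\ldots,p-1$, so we obtain a basis of $V$.

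Suppose now that $a=0$, so that $\nu_i=it/p$. Consider the operator $T=\pi_K^{-t/p}\Delta$ and the unit $u=\pi_K^{-t/p}\eta$. Lemma~\ref{lemma:Delta} gives
\[
T\pi_L^j\equiv ju\,\pi_L^j\pmod{\pi_L^{j+1}}.
\]
Thus $T$ preserves $\OL$ and acts on $V$ by a triangular matrix, with $p$ distinct eigenvalues $0,\bar u,\ldots,(p-1)\bar u\in k$. Choose an eigenvector for each of them, and let $\theta\in\OL$ lift their sum. By Vandermonde's determinant, the elements $T^i\theta=\pi_K^{-\nu_i}\Delta^i\theta$ reduce to a basis of $V$. Moreover, $T$ has a non-zero eigenvalue on $V$, so one of its eigenvalues $\pi_K^{-t/p}(\zeta-1)$ on $L$ is a unit. By \eqref{eq:zeta} this means that $t/p=e_K/(p-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}
Fix $\theta$ as in Proposition~\ref{prop:Basis}. Then $\ell(\theta)=\sum_{i=0}^{p-1}\nu_i$, and the elements of $\OL$ are precisely those of the form
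\begin{equation}\label{eq:alpha}
\alpha=P(\Delta)\theta,\qquad P(X)=\sum_{i=0}^{p-1}d_i\,\pi_K^{-\nu_i}X^i,\qquad d_i\in\OK.
\end{equation}
As $\nu_0=0$ we have $P(0)=d_0$, so Lemma~\ref{lemma:Product} reads
\begin{equation}\label{eq:Length}
\ell(\alpha)=\sum_{i=0}^{p-1}\nu_i+v_K(d_0)+\sum_{\zeta^p=1,\ \zeta\neq1}v_K\bigl(P(\zeta-1)\bigr).
\end{equation}
Put $w_i=ie_K-(p-1)\nu_i$, so that $\mu=\min_iw_i\leq w_0=0$. For $\zeta\neq1$, Equation \eqref{eq:zeta} gives
\[
v_K\bigl(\pi_K^{-\nu_i}(\zeta-1)^i\bigr)=\frac{w_i}{p-1}.
\]
Hence each of the $p-1$ terms in the last sum of \eqref{eq:Length} is at least $\mu/(p-1)$, and therefore
\[
\ell(\alpha)\geq\sum_{i=0}^{p-1}\nu_i+\mu\qquad\text{for all }\alpha\in\OL.
\]
If $\mu=0$, equality holds for $P=1$. If $\mu<0$, choose $j$ with $w_j=\mu$ (necessarily $j\neq0$) and take $P=1+\pi_K^{-\nu_j}X^j$. Then $d_0=1$, and for every $\zeta\neq1$ the two summands of $P(\zeta-1)$ have valuations $0$ and $\mu/(p-1)<0$. So $v_K(P(\zeta-1))=\mu/(p-1)$, and equality holds again. This proves \eqref{eq:Main}.

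When $a=0$ we have $\nu_i=ie_K/(p-1)$, so $\mu=0$ and $\sum_i\nu_i=pe_K/2$. The right-hand side of \eqref{eq:Main} is then $\frac12pe_Kf_K=\frac12[L:\Q_p]$. \qed

\section{The elements of minimal index}\label{sec:elements}
We keep the notation of the previous section, and use a bar for reduction modulo the maximal ideal. Let $I$ be the set of $i\in\{0,\ldots,p-1\}$ with $w_i=\mu$, and let $c=p\,\pi_K^{-e_K}\in\OK^\times$.

\begin{theorem}\label{thm:MinimalElements}
Write $\alpha\in\OL$ as in \eqref{eq:alpha}. Then $[\OL:\OK[G]\alpha]=m(L/K)$ if and only if $d_0$ is a unit and the polynomials $\sum_{i\in I}\bar d_iY^i$ and $Y^{p-1}+\bar c$ are coprime in $k[Y]$.
\end{theorem}
\begin{proof}
Choose $\rho\in\overline K$ with $\rho^{p-1}=\pi_K$. By \eqref{eq:Length} and the estimate that follows it, $\alpha$ attains the minimum if and only if $d_0$ is a unit and $\rho^{-\mu}P(\zeta-1)$ is a unit for every $\zeta\neq1$. Setting $y_\zeta=\rho^{-e_K}(\zeta-1)$, which is a unit by \eqref{eq:zeta}, we have
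\[
\rho^{-\mu}P(\zeta-1)=\sum_{i=0}^{p-1}d_i\,\rho^{w_i-\mu}\,y_\zeta^i,
\]
and this reduces to $\sum_{i\in I}\bar d_i\,\bar y_\zeta^{\,i}$. It remains to note that the $\bar y_\zeta$ are exactly the roots of $Y^{p-1}+\bar c$, because this polynomial is the reduction of
\[
\prod_{\zeta\neq1}(Y-y_\zeta)=\pi_K^{-e_K}\sum_{j=1}^{p}\binom pj(\rho^{e_K}Y)^{j-1}.\qedhere
\]
\end{proof}

\begin{remark}
If $I$ consists of a single index $j$, the criterion says that $d_0$ and $d_j$ are units. For instance, let $p=5$ and $e_K=t=3$. Then $(\nu_i)=(0,1,1,2,3)$ and $(w_i)=(0,-1,2,1,0)$. Hence $m(L/K)=5^{6f_K}$, and $\alpha$ attains this index exactly when $d_0d_1\in\OK^\times$.
\end{remark}

\end{document}
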